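# Entangled de Sitter beyond the sphere: shape dependence of long range axion entanglement in the Bunch–Davies vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the long range entanglement of an axion with a linear plus quadratic potential depends on the shape of the entangling surface in de Sitter space. In dS₄ the coefficient of the late time logarithm contains two curvature invariants, and the known results for a sphere fix only one combination of them. We compute the missing coefficient exactly, for every mass, for the von Neumann entropy and for the Rényi entropies of index $0<n\le2$. It follows from a theorem, valid in any dimension and proved at finite time and finite cutoff, on the entropy of a deformed half-space. The coefficient equals $1/120$ at the conformal mass and tends to $1/20$ in the massless limit. For $m^2\ge2H^2$ the round sphere minimizes the logarithmic coefficient among connected closed surfaces of all genera. The linear term of the potential does not affect any entropy.

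## 1 Introduction

Entanglement entropy measures the correlations that the expansion of the universe builds up beyond the horizon. Maldacena and Pimentel [1] showed that in dS₄ these correlations produce a term $c_6\ln|\eta|$ at late conformal time $\eta$. They computed $c_6$ for a free scalar and a spherical surface. Their method was extended to $\alpha$ vacua [3], and the sphere has also been studied on a lattice [4]. Choudhury and Panda [2] applied the method to a string theory axion with a linear term in its potential.

For a general surface $c_6$ involves two independent constants. Ref. [1] notes that a second surface, such as a cylinder, is needed to fix them, and ref. [2] leaves them undetermined. The shape dependence is known for conformal field theories [5–7], which covers the single mass $m^2=2H^2$. To our knowledge it has not been found for any other mass of the scalar. The open chart used in [1–3] is adapted to the sphere and cannot give it.

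In this paper we find it for all masses. Let $\nu^2=9/4-m^2/H^2$. The coefficient of $\frac1{2\pi}\int_\Sigma\tilde K_{AB}\tilde K^{AB}$ in $c_6$, where $\tilde K_{AB}$ is the traceless extrinsic curvature, is

$$
\boxed{\ \mathsf w_1(\nu)=\frac{\pi}{16}\int_0^\infty\frac{(\nu^2+\beta^2)\left(\tfrac14+\beta^2\right)}{\cosh^2\pi t}\,dt,\qquad \sinh^2\pi\beta=\sinh^2\pi t+\cos^2\pi\nu\ }\tag{1.1}
$$

We prove the corresponding statement for a slightly deformed plane. To pass to an arbitrary surface we use the local form of $c_6$, which is the physical input of [1,2] as well. The topological term is taken from the sphere result of [1].

Our tools have known precedents. Writing the entropy as an integral of determinants, and using symmetries to obtain differential equations, follow Casini and Huerta [8]. The equations we obtain are of isomonodromic type [9]. The second shape variation is the entanglement density studied in [6].

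Section 2 reviews the structure of $c_6$. Section 3 contains the computation, and Section 4 our conclusions. Technical derivations are in the Appendix.

## 2 Computational strategy: a brief review

Fix a smooth surface $\Sigma$ in comoving coordinates in dS₄, and keep the physical UV cutoff fixed. As $\eta\to0$, the Rényi entropy $S_n$ of the interior consists of inverse powers of $\eta$, a term $c_6\ln|\eta|$, and a bounded remainder. The case $n=1$ is the von Neumann entropy.

Modes that leave the horizon late are short in comoving terms, so they contribute locally on $\Sigma$. This gives the local form [1,2]

$$
c_6=g_1\int_\Sigma K_{AB}K^{AB}+g_2\int_\Sigma K^2
=\frac{\mathsf a_n}{2\pi}\int_\Sigma\mathcal R+\frac{\mathsf w_n}{2\pi}\int_\Sigma\tilde K_{AB}\tilde K^{AB}.\tag{2.1}
$$

Here $K$ is the trace of the extrinsic curvature, $\mathcal R=K^2-K_{AB}K^{AB}$, and

$$
g_1=\frac{\mathsf w_n-\mathsf a_n}{2\pi},\qquad g_2=\frac{2\mathsf a_n-\mathsf w_n}{4\pi}.\tag{2.2}
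$$

We assume (2.1) whenever we discuss general surfaces.

The integral of $\mathcal R$ is topological, so all dependence on shape at fixed topology lies in $\mathsf w_n$. A sphere gives $c_6=4\mathsf a_n$. A cylinder of length $L$ and radius $R_c$ gives $c_6=\mathsf w_nL/2R_c$. The graph of a small function $f$ over a plane gives

$$
c_6=\frac{\mathsf w_n}{4\pi}\int d^2y\,(\nabla^2f)^2+O(f^3).\tag{2.3}
$$

We therefore compute the entropy of a deformed half-space to second order in $f$.

## 3 Entanglement of the axion across a general surface

### 3.1 Geometrical construction and symmetries

We work in the flat chart with $d\ge2$ space dimensions,

$$
ds^2=(H\eta)^{-2}(-d\eta^2+d\mathbf x^2),
$$

and measure lengths in units of $|\eta|$. Write $\mathbf x=(x,y)$ with $y\in\mathbb R^{d-1}$. The conjugate momenta are $k$ and $\mathbf q$, and we set $q=|\mathbf q|$ and $r^2=k^2+q^2$. Thus $r$ is the physical momentum in Hubble units. The regions we consider are

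$$
\Omega_f=\{x>-f(y)\},
$$

with $f$ smooth and compactly supported. The symmetry we use most is the rotation of the $(k,q)$ plane, which leaves $r$ fixed.

### 3.2 Wave function of the axion in the flat chart

The potential is $V=\mu^3\phi+\frac12m^2\phi^2$. As in [2], **Case I** is $m=0$ and **Case II** is $m^2>0$, with $m$ constant.

The field equation has the c-number solution

$$
\phi_{\rm cl}=\frac{\mu^3}{dH^2}\ln(-H\eta)\quad\text{(Case I)},\qquad \phi_{\rm cl}=-\frac{\mu^3}{m^2}\quad\text{(Case II)}.
$$

The difference $\phi-\phi_{\rm cl}$ is a free field, which we put in the Bunch–Davies state. On a time slice the shift is implemented by $\exp i\int(\pi_{\rm cl}\phi-\phi_{\rm cl}\pi)$. This is a product of a unitary inside the region and a unitary outside it. The reduced density matrix therefore has the same spectrum for every $\mu$, as is well known for coherent states [10].

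The source dependent terms reported in [2] come from assigning independent oscillators to the particular solution. That solution is a c-number, so those terms are absent. We now set $\mu=0$ and $m^2>0$. Case I, whose vacuum is infrared divergent, is treated as the limit $m\to0$ of the final result.

Let $\nu^2=d^2/4-m^2/H^2$. After a pointwise linear canonical transformation, the field and its momentum have mode functions

$$
w(r)=(u,\,-ru'),\qquad u=\tfrac{\sqrt\pi}{2}e^{i\pi\nu/2}H^{(1)}_\nu(r).
$$

For real or imaginary $\nu$ we have $\bar u=\frac{\sqrt\pi}2e^{-i\pi\nu/2}H^{(2)}_\nu(r)$. The covariance matrix is $G={\rm Re}\,w^\dagger w$, and the Wronskian gives $w^\dagger w=G+\frac12\sigma_2$.

Let $W$ be the matrix with rows $w$ and $\bar w$. It has $\det W=i$, and $\|W^{\pm1}\|\le Cr^{-d/2}$ for bounded $r$. Bessel's equation and the continuation formulas for Hankel functions read

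$$
r\partial_rW=WB,\qquad B(r^2)=\begin{pmatrix}0&r^2-\nu^2\\-1&0\end{pmatrix},\tag{3.1}
$$

$$
W(e^{i\pi}r)=\Upsilon W(r),\qquad \Upsilon=\begin{pmatrix}0&-1\\1&2\cos\pi\nu\end{pmatrix}.\tag{3.2}
$$

We regulate the state by changing it only above a physical momentum $\Lambda$:

$$
G_\Lambda(r)=\tau(r)\,G(\hat r(r)).
$$

The function $\hat r$ is smooth and positive, equals $r$ for $r\le2\Lambda$, and is constant for $r\ge3\Lambda$. We allow two choices of $\tau$.

- **Pure regulator:** $\tau=1$.
- **Noisy regulator:** $\tau$ is smooth, with $\tau=1$ for $r\le\Lambda$ and $\tau=1+\varepsilon e^{-1/(r-\Lambda)}$ for $\Lambda<r\le2\Lambda$. It stays above $1$ for larger $r$ and is constant for $r\ge3\Lambda$. The amplitude $\varepsilon>0$ may be arbitrarily small.

The noise serves only to justify an exchange of limits. The result will not depend on $\Lambda$, $\hat r$ or $\tau$.

### 3.3 Construction of the density matrix

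The reduced state is Gaussian. For finitely many modes it is a product of thermal oscillators with symplectic eigenvalues $\lambda_j\ge\frac12$. Then $S_n=\sum_js_n(\lambda_j)$, where

$$
s_n(\lambda)=\frac1{n-1}\ln\left[(\lambda+\tfrac12)^n-(\lambda-\tfrac12)^n\right].
$$

Put $z=\tanh\pi t$. Appendix A shows that for $0<n\le2$

$$
s_n(\lambda)=\int_0^\infty dt\,\omega_n(t)\ln\frac{4\lambda^2-z^2}{1-z^2},\qquad
\omega_n(t)=\frac{n\sin\pi n}{(1-n)(\cosh2\pi nt-\cos\pi n)}.\tag{3.3}
$$

The weight is positive, and $\omega_1=\pi/(2\cosh^2\pi t)$. For $n=2$ the integral means one half of the logarithm at $t=0$.

By Williamson's theorem, $\prod_j(4\lambda_j^2-z^2)$ is the determinant of the restriction to $\Omega$ of the operator with symbol

$$
A(r)=2G_\Lambda+z\sigma_2=b^\dagger b,\qquad b=\Delta^{1/2}W(\hat r),\qquad \Delta={\rm diag}(\tau+z,\tau-z).\tag{3.4}
$$

This symbol is positive, and it equals a constant $A_\infty$ for $r\ge3\Lambda$. We subtract from each mode the entropy it would have in that constant state. The subtraction vanishes for the pure regulator and is a volume term for the noisy one. In the continuum we obtain

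$$
S_n(\Omega)=\int_0^\infty dt\,\omega_n(t)\ln D_t(\Omega),\qquad D_t(\Omega)=\det(1+\chi F\chi).\tag{3.5}
$$

Here $\chi$ is the indicator function of $\Omega$, and $1+F$ has symbol $A_\infty^{-1/2}AA_\infty^{-1/2}$.

**Change of region.** For bounded regions $\Omega,\Omega'$ and $\sigma=\chi'-\chi$, multiplicativity of determinants gives

$$
\frac{D_t(\Omega')}{D_t(\Omega)}=\det(1+\sigma R),\qquad R=F-F\chi(1+\chi F\chi)^{-1}\chi F.\tag{3.6}
$$

The second term of $R$ has kernel $\langle\psi_{\mathbf x},\mathsf P_\Omega\psi_{\mathbf x'}\rangle$. Here $\psi_{\mathbf x}=(1+F)^{-1/2}F\delta_{\mathbf x}$, and $\mathsf P_\Omega$ projects on the closure of $(1+F)^{1/2}C_c^\infty(\Omega)$.

For $m^2>0$ the symbols $A^{\pm1}$ are locally integrable, so $\psi_{\mathbf x}$ is square integrable and band limited. The kernel $R$ is therefore analytic in both arguments. It converges as $\Omega$ increases to the half-space $\Omega_0$, because the projections increase. This limit defines $S_n(\Omega_f)-S_n(\Omega_0)$.

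**The half-space.** Fix $q>0$. A smooth positive matrix function of $k$ that is constant for large $|k|$ has a Wiener–Hopf factorization [11]:

$$
A\big(\sqrt{k^2+q^2}\big)=h(k,q)^\dagger h(k,q)\qquad(k\in\mathbb R).
$$

The factor $h$ is analytic and invertible for ${\rm Im}\,k>0$ and smooth up to the real axis. It is unique once we require $\tilde h=hA_\infty^{-1/2}\to1$ at infinity, and it is then smooth in $q$. Since $\tilde h$ is unitary for large real $k$, reflection shows that it is analytic at infinity:

$$
\tilde h=1+\frac{iM(q)}k+O(k^{-2}),\qquad M=M^\dagger.\tag{3.7}
$$

For $q\ge3\Lambda$ we have $M=0$.

Write $\tilde h^{-1}=1-\int_0^\infty e^{ikx}\kappa(x)dx$, so that $\kappa(0)=M$. The inverse of $1+F$ on the half-line is $1-R=\tilde h^{-1}\chi\,\tilde h^{-\dagger}$. For $x\ge x'\ge0$ this says

$$
R(x,x';q)=\kappa(x-x')-\int_0^{x'}\kappa(x-x'+v)\kappa(v)^\dagger dv.\tag{3.8}
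$$

In particular $R(0,0;q)=M$ and $\partial_xR(x,x;q)|_{x=0}=-M^2$.

Now expand (3.6) as ${\rm Tr}\,\sigma R-\frac12{\rm Tr}(\sigma R)^2+\cdots$. Let $\check M(y)=\int\frac{d^{d-1}q}{(2\pi)^{d-1}}e^{i\mathbf q\cdot y}M(q)$. To second order in $f$ the two terms are

$$
{\rm tr}\,\check M(0)\int f+\frac12\int f^2\int{\rm tr}\,\check M^2
\qquad\text{and}\qquad
-\frac12\iint{\rm tr}\,\check M(y-y')^2f(y)f(y').
$$

Appendix C shows that the expansion may be integrated over $t$. We get

$$
S_n(\Omega_f)-S_n(\Omega_0)={\rm const}\int f+\frac14\iint\mathcal K_n(y-y')\,[f(y)-f(y')]^2+O(f^3),\tag{3.9}
$$

$$
\mathcal K_n(y)=\int_0^\infty dt\,\omega_n(t)\,{\rm tr}\,\check M(y)^2\ge0.\tag{3.10}
$$

At separated points, $-\mathcal K_1$ is the entanglement density of [6].

### 3.4 Computation of the entanglement entropy

**Theorem.** *Let $d\ge2$, $m^2>0$ and $0<n\le2$. Use the noisy regulator if $n<2$, and either regulator if $n=2$. Then for $|y|\gg|\eta|$*

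$$
\mathcal K_n(y)=\frac{C_n}{|y|^{2d}}\left[1+O\!\left(\frac{|\eta|}{|y|}\right)\right],\tag{3.11}
$$

$$
C_n=\frac2{\pi^d}\int_0^\infty dt\,\omega_n(t)\,(\nu^2+\beta^2)\cosh\pi\beta\,\left|\Gamma\!\left(\tfrac d2+i\beta\right)\right|^2,\tag{3.12}
$$

*where $\beta\ge0$ solves $\sinh^2\pi\beta=\sinh^2\pi t+\cos^2\pi\nu$.*

For the pure regulator the proof gives the same asymptotics for the integrand of (3.10) at each fixed $t$.

**Proof.** We need $M(q)$ at small $q$. We obtain it from a differential equation, without solving for $h$.

Write $\mathcal O(q^\alpha)$ for a function whose derivatives $(q\partial_q)^j$, for every $j\ge0$, are bounded by $P_j\,q^\alpha$ on $0<q\le4\Lambda$. For the noisy regulator each $P_j$ is required to be polynomial in $t$. For the pure regulator $t$ is held fixed. Put $N=dM/dq$.

*Step 1: rotation invariance.* The vector field $q\partial_k-k\partial_q$ annihilates $A$. Hence $(q\partial_kh-k\partial_qh)h^{-1}$ is anti-Hermitian for real $k$. It is also analytic for ${\rm Im}\,k>0$, and by (3.7) it tends to $-iN$ at infinity. Reflection and Liouville's theorem give

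$$
(q\partial_k-k\partial_q)h=-iNh.
$$

At $k=iq$ this reads $q\frac{d}{dq}h(iq,q)=N\,h(iq,q)$. Define

$$
X=-\tfrac12h(iq,q)\,B(0)\,h(iq,q)^{-1}=\tfrac12(-Y+iJ),
$$

with $Y$ and $J$ Hermitian and traceless. Since $B(0)^2=\nu^2$, we have

$$
q\frac{dX}{dq}=[N,X],\qquad Y^2-J^2=\nu^2,\qquad YJ+JY=0.\tag{3.13}
$$

*Step 2: Bessel's equation.* Let

$$
\zeta(k)=\left[1-\Big(\frac k{k+i}\Big)^{\ell}\right]^3.
$$

This function is analytic and bounded for ${\rm Im}\,k>0$. It is $1+O(k^\ell)$ at the origin and $O(k^{-3})$ at infinity. The integer $\ell\ge d+2$ is chosen in Appendix B. For $\xi=k$ or $\xi=q$ define

$$
\mathcal A_\xi=\partial_\xi h\,h^{-1}-\xi\,\frac{\zeta}{r^2}\,hB(r^2)h^{-1}.
$$

On the real axis $h=Ub$ with $U$ unitary, so

$$
\mathcal A_\xi=\partial_\xi U\,U^\dagger+\xi\,U\Theta U^\dagger,\qquad
\Theta=\frac1r\,b'b^{-1}-\frac\zeta{r^2}\,bBb^{-1}.\tag{3.14}
$$

Hence $\mathcal A_\xi+\mathcal A_\xi^\dagger=\xi E$ on the real axis, where $E=U(\Theta+\Theta^\dagger)U^\dagger$. Because of (3.1), the two terms of $\Theta$ cancel to high order at small $r$. Appendix B shows that $\Theta$ is bounded uniformly in $q$ and decays like $|k|^{-3}$.

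In the upper half-plane $\mathcal A_\xi$ has only a simple pole at $k=iq$, and it vanishes at infinity. Put $\zeta_q=\zeta(iq)$ and $\mathcal C[E](k)=\frac1{2\pi i}\int\frac{E(k')dk'}{k'-k}$. Then

$$
\begin{aligned}
\mathcal A_k&=\zeta_q\left(\frac X{k-iq}-\frac{X^\dagger}{k+iq}\right)+\mathcal C[kE],\\
\mathcal A_q&=-i\zeta_q\left(\frac X{k-iq}+\frac{X^\dagger}{k+iq}\right)+q\,\mathcal C[E].
\end{aligned}\tag{3.15}
$$

Indeed, in each line the difference of the two sides is analytic in the upper half-plane, anti-Hermitian on the real axis and zero at infinity.

By (3.7), $\mathcal A_k=O(k^{-2})$ and $\mathcal A_q=iN/k+O(k^{-2})$. Comparing the $1/k$ terms in (3.15) gives

$$
\zeta_qJ=-\frac1{2\pi}\int kE\,dk,\qquad N=\zeta_qY+\frac q{2\pi}\int E\,dk.\tag{3.16}
$$

Now $\zeta_q=1+\mathcal O(q)$, and $\zeta_q$ is bounded away from zero. So the first relation bounds $J$, and (3.13) then bounds $Y$. Appendix B extends these bounds to all derivatives, with the result

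$$
X=\mathcal O(1),\qquad N=Y+\mathcal O(q).\tag{3.17}
$$

*Step 3: small $q$.* Insert (3.17) in (3.13) and separate the Hermitian and anti-Hermitian parts:

$$
q\frac{dJ}{dq}=\mathcal O(q),\qquad q\frac{dY}{dq}=i[J,Y]+\mathcal O(q).
$$

Therefore $J=J_0+\mathcal O(q)$ and $Y=q^{iJ_0}Y_0\,q^{-iJ_0}+\mathcal O(q)$, with constant $J_0$ and $Y_0$.

Choose a basis in which $J_0=\beta\sigma_3$ with $\beta\ge0$. By (3.13), $Y_0$ is off-diagonal, and its entry $y_0$ satisfies $|y_0|^2=\nu^2+\beta^2$. If $\beta=0$ we choose the basis so that this holds. Integrating $N$ gives

$$
M(q)=M(0)+\begin{pmatrix}0&\dfrac{y_0\,q^{1+2i\beta}}{1+2i\beta}\\[2mm] \text{c.c.}&0\end{pmatrix}+\mathcal O(q^2).\tag{3.18}
$$

*Step 4: the value of $\beta$.* Fix $t$, and take $q\ll\delta\ll\min(1,\Lambda)$. On the upper semicircle $|k|=\delta$, solve

$$
\partial_kT=-k\zeta r^{-2}BT,\qquad T(\delta)=1.
$$

Then $\partial_k(hT)=\mathcal A_k\,hT$. So $h(-\delta)T(-\delta)=L\,h(\delta)$, where $L$ is the path-ordered exponential of $\mathcal A_k$ along the semicircle. The matrix $b$ is the same at both ends and $U$ is unitary. In the Hilbert–Schmidt norm this gives

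$$
\|L\|_{\rm HS}=\|b\,T(-\delta)\,b^{-1}\|_{\rm HS}.\tag{3.19}
$$

We let $q\to0$ and then $\delta\to0$ on both sides.

On the left, the pole terms of $\mathcal A_k$ tend to $iJ_0/k$. The Cauchy term is at most $\|kE\|_{L^2}/\sqrt{4\pi\,{\rm Im}\,k}$, so its integral along the semicircle is $O(\delta^{1/2})$. Thus $L\to e^{-\pi J_0}$ and $\|L\|^2_{\rm HS}\to2\cosh2\pi\beta$.

On the right, (3.1) and (3.2) give $T(-\delta)=W(\delta)^{-1}\Upsilon^{-1}W(\delta)+O(\delta^\ell)$ at $q=0$. Hence

$$
b\,T(-\delta)\,b^{-1}=\Delta^{1/2}\Upsilon^{-1}\Delta^{-1/2}+O(\delta^{\ell-d}).
$$

Here $\tau=1$ and $(1+z)/(1-z)=e^{2\pi t}$, so (3.19) becomes

$$
2\cosh2\pi\beta=2\cosh2\pi t+4\cos^2\pi\nu.
$$

This is the stated equation for $\beta$.

*Step 5: Fourier transform.* For $y\ne0$, the transform of $q^{1+2i\beta}/(1+2i\beta)$ in $d-1$ dimensions is

$$
-\frac{2^{2i\beta}\,\Gamma(\frac d2+i\beta)}{\pi^{(d-1)/2}\,\Gamma(\frac12-i\beta)}\,|y|^{-d-2i\beta}.
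$$

The constant $M(0)$, and smoothly cutting off the explicit terms at large $q$, give rapidly decaying contributions. A compactly supported $\mathcal O(q^2)$ term contributes $O(|y|^{-d-1})$: estimate the range $q<1/|y|$ directly and integrate by parts elsewhere. Using $|\Gamma(\frac12+i\beta)|^2=\pi/\cosh\pi\beta$, we find

$$
{\rm tr}\,\check M(y)^2=\frac{2(\nu^2+\beta^2)\cosh\pi\beta\,|\Gamma(\frac d2+i\beta)|^2}{\pi^d\,|y|^{2d}}+O(|y|^{-2d-1}).
$$

For the noisy regulator the error constant is polynomial in $t$, while $\omega_n$ decays exponentially. We may therefore integrate over $t$.

Finally, $C_n>0$. For $\nu=i\rho$ we have $\sinh\pi\beta\ge\cosh\pi\rho$, so $\beta>\rho$ and $\nu^2+\beta^2>0$. For real $\nu\neq0$ positivity is immediate. ∎

**The logarithm in dS₄.** Set $d=3$, where $\cosh\pi\beta\,|\Gamma(\frac32+i\beta)|^2=\pi(\frac14+\beta^2)$. The quadratic term of (3.9) is $\int\frac{d^2Q}{(2\pi)^2}|f_Q|^2\,\Pi(Q)$, with

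$$
\Pi(Q)=\frac12\int d^2y\,\mathcal K_n(y)\,(1-\cos Q\cdot y).
$$

The angular average of $1-\cos Q\cdot y$ is $Q^2y^2/4-Q^4y^4/64+\cdots$. By (3.11), the quartic term integrates to a logarithm over $|\eta|<|y|<1/Q$. Restoring $\eta$,

$$
\Pi(Q)={\rm const}\,\frac{Q^2}{\eta^2}+\frac{\pi C_n}{64}\,Q^4\ln(Q|\eta|)+O(Q^4).
$$

The first term is the change of area. The second has exactly the form (2.3), with $\mathsf w_n=\pi^2C_n/16$. Thus, for every $m^2>0$,

$$
\boxed{\ \mathsf w_n(\nu)=\frac18\int_0^\infty dt\,\omega_n(t)\,(\nu^2+\beta^2)\left(\tfrac14+\beta^2\right)\ }\tag{3.20}
$$

For $n=1$ this is (1.1).

**The topological term.** For $m^2\ge2H^2$, the sphere result of [1], eqs. (3.17), (3.22) and (3.29) there, can be written as

$$
4\mathsf a_n=\frac1\pi\int_0^\infty p^2s_n(\lambda_p)\,dp,\qquad 4\lambda_p^2-1=\frac1{\sinh^2\pi p+\cos^2\pi\nu}.
$$

For $\lambda=\lambda_p$, the argument of the logarithm in (3.3) is

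$$
\frac{\cosh2\pi p+\cosh2\pi\beta}{\cosh2\pi p+\cos2\pi\nu}.
$$

For real $|\gamma|\le\frac12$, expanding in powers of $e^{-2\pi p}$ gives

$$
\int_0^\infty p^2\ln\left[2e^{-2\pi p}(\cosh2\pi p+\cos2\pi\gamma)\right]dp=\frac\pi6\left(\gamma^4-\frac{\gamma^2}2+\frac7{240}\right).
$$

By analyticity this also holds for imaginary $\gamma$. Taking the difference between $\gamma=i\beta$ and $\gamma=\nu$,

$$
\mathsf a_n(\nu)=\frac1{24}\int_0^\infty dt\,\omega_n(t)\,(\nu^2+\beta^2)\left(\tfrac12-\nu^2+\beta^2\right),\qquad \nu^2\le\tfrac14.\tag{3.21}
$$

Equations (2.2), (3.20) and (3.21) determine both $g_1$ and $g_2$. For $m^2<2H^2$ the sphere value in [1] is a conjecture, because of the supercurvature mode, and we do not use it. In that range (3.20) still fixes $c_6$ for tori and cylinders. It also fixes the difference between any two surfaces of the same topology.

We note the following consequences and checks.

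- **Conformal mass.** At $\nu=\frac12$ we have $\beta=t$. Then $\mathsf w_1=1/120$ and $\mathsf a_1=1/360$, the anomaly coefficients required by [5]. In any dimension, Barnes' first lemma gives
$$
C_1=\pi^{-d}\int_0^\infty\left|\Gamma(\tfrac32+it)\,\Gamma(\tfrac d2+it)\right|^2dt=\frac{(d+1)\,\Gamma(\frac{d+1}2)^2}{2d(d+2)\,\pi^{d-1}}.
$$
This equals the value $2\pi^2C_T/(d+2)$ of [6], with the free scalar $C_T=\frac{d+1}d\,{\rm vol}(S^d)^{-2}$.

- **Case I.** As $\nu\to\frac32$ we again have $\beta\to t$, but now $\mathsf w_1\to1/20$. The massless axion is six times as sensitive to shape as the conformal scalar. The periodicity in $\nu$ of the sphere formula used in [2] does not extend to the shape dependence.

- **Bounds.** For $\nu^2\le\frac14$, the inequality $\nu^2+\beta^2>0$ gives $\frac14+\beta^2\le\frac12-\nu^2+\beta^2<2(\frac14+\beta^2)$. Hence
$$
\tfrac32\,\mathsf a_n<\mathsf w_n\le3\,\mathsf a_n,\tag{3.22}
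$$
with equality only at the conformal mass.

- **Minimizing surface.** For a connected closed surface of genus $g$, the Gauss–Bonnet theorem turns (2.1) into
$$
c_6=4\mathsf a_n+\frac{\mathsf w_n}\pi\left(\frac14\int_\Sigma K^2-4\pi\right)+4(\mathsf w_n-\mathsf a_n)\,g.
$$
By Willmore's inequality the bracket is nonnegative, and it vanishes only for round spheres. With (3.22), round spheres are the only minimizers of $c_6$ for $m^2\ge2H^2$. This extends an argument given for conformal theories in [12].

- **Large mass.** For $\nu=i\rho$ we have $\cosh2\pi\beta-\cosh2\pi\rho=2\cosh^2\pi t$. At large $\rho$, the product $\omega_1(\beta-\rho)$ approaches $e^{-2\pi\rho}$ for $t<\rho$ and decays exponentially for $t>\rho$. Up to relative corrections of order $1/\rho$,
$$
\mathsf w_1\simeq\tfrac14\rho^4e^{-2\pi\rho},\qquad \mathsf a_1\simeq\tfrac16\rho^4e^{-2\pi\rho}.
$$
So the lower bound in (3.22) is sharp. The value of $4\mathsf a_1$ agrees with the large mass formula of [2].

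The last ratio has an independent heuristic check. A heavy field produces dilute pairs, separated by a comoving distance $2\rho/k$ at momentum $k$. If one counts the pairs that straddle $\Sigma$, the logarithm comes from the cubic term in the overlap volume of the region with its translate. That term is proportional to $\int(\mathcal R/24+\tilde K_{AB}\tilde K^{AB}/16)$ [13], which gives $\mathsf w_1/\mathsf a_1=3/2$.

### 3.5 Computation of the Rényi entropy

For $n=2$ no integral remains. With $\beta_0=\pi^{-1}{\rm arcsinh}\,|\cos\pi\nu|$,

$$
\mathsf w_2(\nu)=\frac1{16}(\nu^2+\beta_0^2)\left(\tfrac14+\beta_0^2\right).
$$

For other $n$, the expansion $\sin\alpha/(\cosh v-\cos\alpha)=2\sum_{j\ge1}e^{-jv}\sin j\alpha$ gives the moments

$$
\int_0^\infty\omega_n\left(t^2+\tfrac14\right)dt=\frac{1+n}{12n},\qquad
\int_0^\infty\omega_n\left(t^2+\tfrac14\right)^2dt=\frac{(1+n)(1+n^2)}{60n^3}.
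$$

Therefore

$$
\mathsf w_n(\tfrac12)=\frac{(1+n)(1+n^2)}{480n^3},\qquad
\lim_{\nu\to3/2}\mathsf w_n(\nu)=\frac{(1+n)(1+11n^2)}{480n^3}.
$$

The first expression reproduces the known shape coefficient $f_b(n)$ of the conformal scalar [7]. The second is the result for Case I. Both $\mathsf w_n$ and $\mathsf a_n$ tend to their von Neumann values as $n\to1$, with or without the linear term in the potential.

## 4 Conclusion

Our results are the following.

- We proved the superhorizon behaviour (3.11)–(3.12) of the entanglement density of a free scalar in the Bunch–Davies state, for every positive mass squared and every dimension $d\ge2$.
- In dS₄ this gives the curvature coefficient (3.20), which refs. [1,2] left open.
- Given the local form (2.1) and the sphere result of [1], $c_6$ is now known for every smooth surface when $m^2\ge2H^2$. For lighter fields it is known up to a topological term.
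- The linear term of the axion potential has no effect on the entanglement spectrum.

Several questions remain.

- We assumed (2.1) and confirmed it only to second order about a plane.
- For $n<2$ with an exactly pure regulator, we have not proved that the long distance limit commutes with the integral over $t$.
- Rényi indices $n>2$ require imaginary $z$, where the symbol (3.4) is no longer Hermitian.
- Keeping the full cosine in the axion potential would require going beyond Gaussian states.

## Appendix A: Derivation of the integral representation

Let $0<n<2$ and $n\ne1$. Put $v=2\lambda$ and $\Phi(v)=(\frac{v+1}2)^n-(\frac{v-1}2)^n$, so that $s_n=\ln\Phi/(n-1)$.

In the upper half-plane $\arg\frac{v-1}{v+1}\in(0,\pi)$, so $\Phi$ has no zeros there. Hence $\Phi'/\Phi$ is analytic off $[-1,1]$. It decays at infinity and is integrable at the endpoints.

At $v=\tanh\pi t+i0$, the phase of $\Phi$ is that of $1-e^{i\pi n-2\pi nt}$. Its $t$ derivative is $\pi(1-n)\,\omega_n(t)$. Cauchy's formula then gives

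$$
\frac{\Phi'(v)}{\Phi(v)}=(n-1)\int_{-\infty}^\infty\frac{\omega_n(t)\,dt}{v-\tanh\pi t}.
$$

Integrating from $v=1$ and combining $t$ with $-t$ gives (3.3). The case $n=1$ follows by continuity, and $s_2=\frac12\ln4\lambda^2$ holds directly.

## Appendix B: Derivation of the uniform estimates

**Bound on $\Theta$.** We claim that for every $j\ge0$

$$
\|(q\partial_q)^j\Theta\|\le P_j\,(1+|k|)^{-3}.\tag{B.1}
$$

For $r\le2\Lambda$, equations (3.1) and (3.4) give

$$
\Theta=\frac{\tau'}{2r}\Delta^{-1}+\frac{1-\zeta}{r^2}\,bBb^{-1}.
$$

Since $1-z\ge e^{-2\pi t}$, the explicit form of $\tau$ gives $|\tau^{(j)}|/(\tau\pm z)\le C_j(1+t)^{2j}$ for $j\ge1$. This controls the first term and its derivatives.

For the second term we have

$$
\|bBb^{-1}\|\le Ce^{\pi t}r^{-d},\qquad |1-\zeta|\le7\left(\frac r{\sqrt{1+r^2}}\right)^\ell.
$$

Choose $\ell=d+2+\lceil C't\rceil$, with $C'$ large enough that $(2\Lambda/\sqrt{1+4\Lambda^2})^{C'}\le e^{-\pi}$. The second term is then bounded uniformly in $t$ and $q$.

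The derivative $q\partial_q=(q^2/r^2)\,r\partial_r$ does not act on $\zeta$. On $b$ it acts through $rb'=\frac12r\tau'\Delta^{-1}b+bB$. Each derivative therefore costs only a polynomial in $t$.

For $r\ge2\Lambda$, the matrices $b^{\pm1}$ are smooth, and they are constant beyond $3\Lambda$. For the noisy regulator they and their derivatives are bounded uniformly in $t$, because $\tau>1$ there. Together with $|\zeta|\le\ell^3|k+i|^{-3}$, this proves (B.1).

**Derivatives of $X$ and $N$.** Let $\mathfrak B$ consist of functions of $k$ that are the sum of a bounded function and a function lying in every $L^p$ with $1<p<\infty$. By Hölder's inequality $\mathfrak B$ is an algebra.

We show by induction on $j$ that the following hold, with bounds of type $P_j$:

1. $(q\partial_q)^jU\in\mathfrak B$.
2. $(q\partial_q)^jE\in L^p$ for all $1\le p<\infty$.
3. $(q\partial_q)^jX$ and $(q\partial_q)^jN$ are bounded.

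For $j=0$ these follow from unitarity of $U$, (B.1), (3.13) and (3.16). Suppose they hold up to order $j$. By (3.14),

$$
q\partial_qU=\left(q\mathcal A_q-q^2U\Theta U^\dagger\right)U.
$$

Insert (3.15). The functions $q/(k\mp iq)$ are bounded together with all their $q\partial_q$ derivatives, and $\mathcal C$ is bounded on $L^p$ for $1<p<\infty$. This gives statement 1 at order $j+1$.

Statement 2 follows from statement 1, (B.1) and Hölder's inequality. Statement 3 follows for $X$ from (3.13), and then for $N$ from (3.16). In particular $\int E\,dk=\mathcal O(1)$, which proves (3.17).

## Appendix C: Derivation of the second order expansion

For $n=2$ there is no $t$ integral and nothing to prove. For the noisy regulator, let $\Psi_t(\epsilon)=\ln[D_t(\Omega_{\epsilon f})/D_t(\Omega_0)]$ with $f$ fixed. We treat two ranges of $t$ separately.

**The range $|\epsilon|(1+t)$ small.** The function $\ln\|\tilde h^{\pm1}\|$ is subharmonic in the upper half-plane. Its boundary values vanish for $|k|>3\Lambda$, and their absolute integral is $O(1+t)$ uniformly in $q$. By the Poisson bound and reflection, $\tilde h^{\pm1}$ is bounded by a constant on a circle $|k|=C(1+t)$.

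Writing $\kappa$ as an integral over that circle gives $\|\kappa(x)\|\le C(1+t)e^{C(1+t)|x|}$ for complex $x$. Equation (3.8) extends to all $x,x'$ by analyticity. So $\|R\|\le C(1+t)$ for $|x|,|x'|\le c/(1+t)$.

The series for $\ln\det(1+\sigma R)$ then shows that $\Psi_t$ is analytic and bounded on a disc $|\epsilon|\le c'/(1+t)$. On half of that disc, its Taylor remainder after second order is $O(|\epsilon|^3(1+t)^3)$. This is integrable against $\omega_n$.

**The remaining range.** Adding a bounded set $V$ to a region multiplies $D_t$ by the determinant of a Schur complement. That complement lies between $[(1+F)^{-1}|_V]^{-1}$ and $(1+F)|_V$.

We also have $(1+F)^{\pm1}\le1+Ce^{2\pi t}Z$, where $Z$ has the integrable symbol $\|W\|^2\mathbf 1_{r\le3\Lambda}$. The kernel of $Z$ is smooth, so ${\rm Tr}(Z|_V)^\alpha<\infty$ for every $\alpha>0$.

Using $\ln(1+v)\le v^\alpha/\alpha$ for $0<\alpha\le1$, we obtain $|\Psi_t(\epsilon)|\le C_\alpha e^{2\pi\alpha t}$ for $|\epsilon|\le1$. Choose $\alpha<n$. The range $t\gtrsim1/|\epsilon|$ then contributes an amount exponentially small in $1/|\epsilon|$, and so does its Taylor polynomial. This proves (3.9).
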